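\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\vb}{\mathrm{b}}
\newcommand{\vu}{\mathrm{u}}
\newcommand{\vx}{\mathrm{x}}
\newcommand{\vy}{\mathrm{y}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prb}{\mathrm{P}}
\allowdisplaybreaks[2]

\begin{document}

\title{Fourier Phase Retrieval of Images\\ Is NP-Hard at Arbitrarily Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complexity of recovering an $n\times n$ image from the magnitudes of its twofold oversampled Fourier transform. With exact data, this task reduces to factoring a polynomial. We prove that it is NP-hard at every relative noise level from $n^{-150}$ down to $2^{-\mathrm{poly}(n)}$. Hardness persists when the image is nonnegative, its support is known, the noisy data determine it with vanishing error, and only a constant relative error is required. The least-squares residual is NP-hard to approximate within any factor $2^{\mathrm{poly}(n)}$. If one-way functions exist, then some efficiently samplable source can be recovered from its noisy Fourier magnitudes with vanishing error probability, while every efficient decoder fails about half of the time or more.
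\end{abstract}

\section{Introduction}
A detector in the far field of a coherently illuminated object records the modulus of the object's Fourier transform and loses the phase. Reconstructing the object from this record is the central computational task of diffraction imaging \cite{fienup82,shechtman15}. In the standard discrete model, the object is an image $\vx\in\C^{n\times n}$, identified with the polynomial
\begin{align*}
X(z,w)=\sum_{k_1,k_2=0}^{n-1}x_{k_1k_2}z^{k_1}w^{k_2}.
\end{align*}
The data are a noisy version of $|\A\vx|$, where the absolute value is taken entrywise and
\begin{align*}
\A\vx=\big(X(e^{-\iu\pi k_1/n},e^{-\iu\pi k_2/n})\big)_{0\le k_1,k_2<2n}
\end{align*}
is the twofold oversampled discrete Fourier transform.

Whether such data carry enough information is well understood. Almost every bivariate polynomial is irreducible, so $|\A\vx|$ determines almost every image up to trivial ambiguities \cite{bruck79,hayes82}. For generic real measurement matrices, Riegler and Taub\"ock \cite{rita15} showed that phaseless measurements of a random source achieve the compression rates that Wu and Verd\'u \cite{wuve10} had obtained for linear measurements. Their decoder is an exhaustive search.

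Much less is known about efficient decoding. The algorithms used in practice descend from \cite{fienup82} and have no general guarantee. From exact data, an irreducible $X$ can be found by factoring the autocorrelation polynomial \cite{izli87,lane87}, which takes polynomial time for rational images \cite{kaltofen85}. Fast and stable recovery has been established for a restricted class of images \cite{brabec24}, while images close to reducible ones are known to be ill-conditioned \cite{sefi90,barnett20}. Ill-conditioning, however, limits all decoders alike. It leaves open whether an efficient decoder can do as well as exhaustive search.

Phase retrieval is often called NP-hard, but the available proofs concern other problems. They treat one-dimensional signals with a prescribed time sample or similar side information \cite{saca91,huxu22}, specially chosen measurement vectors \cite{fickus14}, or undersampled phaseless interpolation \cite{prsi26}. In one dimension and without side information, a least-squares fit to oversampled intensities can in fact be computed in polynomial time \cite{hues16}. We know of no earlier hardness result for the imaging problem above.

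\emph{Contributions:}
We show that the imaging problem is intractable once noise is present, even if the noise is exponentially small. Theorem \ref{thm1} states that it is NP-hard to find any image that fits the data. Theorem \ref{thm2} states that recovery remains NP-hard for nonnegative images that the noisy data do determine. Theorem \ref{thm3} is an average-case result in the almost lossless setting of \cite{wuve10,rita15}. With phases, the same measurements are inverted stably by a fast Fourier transform. The equivalence of phaseless and linear measurements found in \cite{rita15} therefore has no computational counterpart for the Fourier matrix.

The proof starts from a product of $O(n)$ factors. Each factor can be reflected without changing the Fourier magnitudes, and thus stores one bit. We perturb the data slightly and use residues to determine which reflections can follow the perturbation. A point where two zero curves cross forces two bits to be equal or different. A point where four curves cross can force $s_1+s_2=s_3+s_4$, and this relation encodes Boolean circuits.

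\emph{Notation:}
Roman letters denote vectors, images, and matrices, and boldface letters denote random quantities. The Euclidean norm of a vector, or of the coefficients of a polynomial, is $\|\cdot\|$. We write $\T$ for the unit circle. For a rational function $F$, we set $F^*(z,w)=\overline{F(1/\bar z,1/\bar w)}$, which equals $\overline F$ on $\T^2$, and $\|F\|_\infty=\sup_{\T^2}|F|$. The letters $c$ and $C$ stand for positive absolute constants whose values may change from line to line.

\section{Main Results}
We first fix the error criterion and the noise model.

\begin{dfn}(Distance)
The trivial associates of an image $\vy$ are the coefficient arrays of $e^{\iu\theta}z^aw^bY$ and $e^{\iu\theta}z^aw^bY^*$, where $\theta\in\mathbb R$ and $a,b\in\Z$. We write $d(\vx,\vy)$ for the smallest Euclidean distance between $\vx$ and a trivial associate of $\vy$, with all arrays extended by zero to $\Z^2$.
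\end{dfn}

\begin{dfn}(Noise level, identifiable image)
A noise level is a rational-valued function $\eta=\eta(n)\in(0,n^{-150}]$ that is computable in time polynomial in $n$. An image $\vx\ne0$ is $\eta$-identifiable if every $\vy\in\C^{n\times n}$ with
\begin{align*}
\big\||\A\vy|-|\A\vx|\big\|\le\eta^{3/4}\|\A\vx\|
\end{align*}
satisfies $d(\vx,\vy)\le n^{-1/2}\|\vx\|$.
\end{dfn}

Thus $n^{-150}$ and $2^{-n^{150}}$ are both noise levels. If $\vx$ is $\eta$-identifiable and the data have relative error $\eta$, then every least-squares solution is within $n^{-1/2}\|\vx\|$ of $\vx$.

\begin{thm}\label{thm1}
Let $\eta$ be a noise level. Given a nonnegative rational vector $\vb$ of length $4n^2$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}[(i)]
\item some nonnegative $\vx$ satisfies $\||\A\vx|-\vb\|\le\eta\|\vb\|$;
\item every $\vy\in\C^{n\times n}$ satisfies $\||\A\vy|-\vb\|>\eta^{2/3}\|\vb\|$.
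\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
There is an absolute constant $\delta>0$ such that the following holds for every noise level $\eta$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time decoder $g$ achieves
\begin{align*}
d(\vx,g(\vb))\le\delta\|\vx\|
\end{align*}
for all nonnegative $\eta$-identifiable images $\vx$ and all rational $\vb$ with $\||\A\vx|-\vb\|\le\eta\|\A\vx\|$.
\end{thm}

\begin{thm}\label{thm3}
Suppose that one-way functions exist, and let $\eta$ be a noise level. For $n$ in an infinite set, there is a polynomial-time samplable nonnegative image $\mathbf x$ with $\|\mathbf x\|\ge1$ and the following properties. Let $\mathbf b=|\A\mathbf x|+\eta\mathbf e$, where $\mathbf e$ is an independent standard Gaussian vector. Then
\begin{enumerate}[(i)]
\item some measurable decoder $g$ satisfies
\[\Prb\big[d(\mathbf x,g(\mathbf b))>n^{-1/2}\|\mathbf x\|\big]\to0;\]
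\item every randomized polynomial-time decoder $g$ satisfies
\[\liminf_{n\to\infty}\Prb\big[d(\mathbf x,g(\mathbf b))>\delta\|\mathbf x\|\big]\ge1/2.\]
\end{enumerate}
\end{thm}

All three theorems follow from one reduction, which starts from the following problem.

\begin{dfn}(Balance system)
Let $v_0,v_1,\dots$ be finitely many $\{0,1\}$-valued variables, with literals $v_i$ and $1-v_i$. A balance system is a list of equations $\lambda_1+\lambda_2=\lambda_3+\lambda_4$ in literals. By convention, it contains $\lambda+\lambda=\lambda+\lambda$ for every literal $\lambda$. Its size $L$ is the number of equations. A solution is normalized if $v_0=0$.
\end{dfn}

Complementing all variables maps solutions to solutions, so every solvable system has a normalized solution.

\begin{exa}\label{exa1}
Let $v_0=0$, let $\lambda,\lambda'$ be literals, and let $p,p',p''$ be new variables. The equations
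\begin{align*}
\lambda+\lambda'=p+p',\qquad p+p''=p'+v_0
\end{align*}
have exactly one solution $(p,p',p'')$, and in it $p=\lambda\wedge\lambda'$. Literals provide negations and constants, and $\lambda+\lambda=(1-v_0)+(1-v_0)$ forces $\lambda=1$. Hence every Boolean circuit yields a balance system of linear size whose normalized solutions correspond to the satisfying inputs, efficiently in both directions. In particular, solvability is NP-hard.
\end{exa}

\begin{prp}\label{pro1}
There are absolute constants $\delta>0$ and $q_0$ with the following property. Let $q\ge q_0$ be an integer, $n=3q-2$, and $\eta\in(0,n^{-150}]$ rational. There are images $\vu_0,\vu_1$, depending only on $q$, with
\begin{align*}
\|\vu_0\|=\|\vu_1\|\ge2,\qquad d(\vu_0,\vu_1)\ge3\delta\|\vu_0\|.
\end{align*}
For every balance system of size $L\le q^{1/4}$ there is a rational vector $\vb$, with entries at least $c$ and $\|\vb\|\ge1$, such that:
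\begin{enumerate}[(i)]
\item every normalized solution $v$ yields a nonnegative rational image $\vx$ with
\[\big\||\A\vx|-\vb\big\|\le\eta/n,\qquad\|\vx-\vu_{v_1}\|\le n^{-3/5}\|\vu_0\|;\]
\item if $\vy\in\C^{n\times n}$ and $\||\A\vy|-\vb\|\le\eta^{2/3}\|\vb\|$, then there is a normalized solution $v$ with $d(\vy,\vu_{v_1})\le n^{-3/5}\|\vu_0\|$.
\end{enumerate}
The vector $\vb$ (from the system), the image $\vx$ (from the system and $v$), and $\eta$-approximations of $\vu_0,\vu_1$ are computable in time polynomial in $n$ and the bit length of $\eta$.
\end{prp}
\begin{proof}
The construction is given in Section \ref{sec3}.
\end{proof}

We always apply Proposition \ref{pro1} with $q=\max\{q_0,L^4\}$, and we take $q_0$ large enough for the following two consequences.

First, \emph{if all normalized solutions have the same value of $v_1$, then the image $\vx$ in (i) is $\eta$-identifiable.} Indeed, any $\vy$ with $\||\A\vy|-|\A\vx|\|\le\eta^{3/4}\|\A\vx\|$ meets the hypothesis of (ii). Hence $d(\vx,\vy)\le2n^{-3/5}\|\vu_0\|\le n^{-1/2}\|\vx\|$.

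Second, \emph{$v_1$ can be computed in polynomial time from any $\vy$ with $d(\vx,\vy)\le\delta\|\vx\|$.} Such a $\vy$ has distance at most $1.1\,\delta\|\vu_0\|$ from $\vu_{v_1}$ and at least $1.9\,\delta\|\vu_0\|$ from $\vu_{1-v_1}$. Both distances can be evaluated by trying the $O(n^2)$ relevant shifts, with the best phase given by an inner product.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{pro1}, a solvable system yields case (i), and an unsolvable system yields case (ii). Now use Example \ref{exa1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use self-reducibility, as for the promise problems in \cite{esy84}. Suppose that $g$ exists. Given a system, compute $\vb$, run $g$ for its allotted time, and read off a bit $\beta$ as above. Replace $v_1$ by $v_0$ if $\beta=0$ and by $1-v_0$ otherwise. Renumber the variables and repeat until only $v_0$ is left. Then check the remaining equations.

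An unsolvable system stays unsolvable. Consider a step applied to a solvable system. If normalized solutions exist for both values of $v_1$, then either substitution preserves solvability. Otherwise $\vx$ is $\eta$-identifiable, the guarantee for $g$ applies, and $\beta$ is the correct value. Thus solvability is decided in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3ref}]
\end{proof}

\end{document}
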